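\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Row}{\operatorname{Row}}

\begin{document}
\title[Finite bases for completely $0$-simple semigroups]{Undecidability of the finite basis problem for finite completely $0$-simple semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
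\begin{abstract}
There is a finite $2$-group $G$ such that no algorithm decides whether a finite completely $0$-simple semigroup over $G$ has a finite basis of identities.
\end{abstract}
\maketitle

\section{Introduction}

An algebra is \emph{finitely based} if all of its identities follow from finitely many of them. Tarski asked whether this property of a finite algebra can be recognised algorithmically, and McKenzie~\cite{McK} showed that it cannot. The question remains of interest within particular classes of algebras. It is trivial for groups, as every finite group is finitely based~\cite{OP}, while for semigroups it has been studied for decades; see Volkov~\cite{V01}. Jackson~\cite[\S1]{J26}, who proves NP-hardness for semirings, reports a recent AI-generated and Lean-verified proof of undecidability for finite semigroups in general. We know that proof only through this report and make no use of it.

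Here we consider the \emph{completely $0$-simple} semigroups. These are the regular building blocks of finite semigroup theory, and each is specified by a group and a matrix. Although they are close to groups, both answers to the finite basis question occur among them:
\begin{itemize}
\item those over the trivial group are finitely based (Lee~\cite{L}), as are the Brandt semigroups over finite groups (see~\cite{V19});
\item there are finite examples with no finite basis (Mashevitzky~\cite{M83}), and there are even such examples among completely simple semigroups (see Ka\v{d}ourek~\cite{K}).
\end{itemize}

This class leaves little room for encoding computations. The monoids in the variety of a finite completely $0$-simple semigroup are unions of groups, so the familiar Rees quotients of free monoids are unavailable. An identity amounts to a group relation among the edges of a bipartite graph, and it stays valid when edges are added or vertices are identified. A finite basis must therefore account for every such graph, whether or not it resembles a computation. One might accordingly hope for a positive answer to the following case of Tarski's problem.

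\begin{problem}\label{problem}
Is there an algorithm that decides whether a finite completely $0$-simple semigroup is finitely based?
\end{problem}

\noindent Mashevitzky poses this question, with the group required to be abelian, in Lyapin's notebook~\cite[Problem~2.6]{LN}.

We give a negative solution to Problem~\ref{problem}. The problem is undecidable even when the group is a \emph{fixed} finite $2$-group and the input is just the matrix (Theorem~\ref{thm:main}). In particular it is undecidable for finite regular semigroups, for which we know of no earlier undecidability result. Our group is nonabelian and our matrices have zero entries, so the argument does not decide the abelian case or the completely simple case.

The semigroups we construct do not themselves follow a computation. They detect only whether certain vertices of a graph lie in the same component, and this gives them an infinite family of long identities. The computation determines whether the long identities follow from short ones.

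\section{Preliminaries}

Boldface lower case letters denote words. A \emph{graph} is a simple bipartite graph with specified left and right sides, and homomorphisms preserve sides. All graphs are finite, except for the graph $\cC$ of Step~A. An edge with left end $a$ and right end $b$ is written $ab$. A \emph{quotient} of a graph identifies some vertices on the same side, two classes being adjacent if they have adjacent representatives. A \emph{square} is a $4$-cycle.

\subsection{Truncated algebras and relators}
Let $m=2r$ be an even number, to be chosen in Step~B, and let $q>m$ be a power of~$2$. For a set $Z$, let $\cA(Z)$ be the free associative unital $\F_2$-algebra on $Z$, with all monomials of degree greater than $m$ set to zero. Any assignment of elements without constant term to the generators extends to a homomorphism, and every subspace of the degree $m$ component is an ideal. The elements with constant term $1$ form a nilpotent group $U(Z)$ of exponent dividing~$q$. We write $[s,t]=st+ts$, and longer commutators are left-normed. As in the classical Magnus expansion, if $s$ and $t$ are homogeneous of positive degrees $i$ and $j$, and $g=1+s+\cdots$ and $g'=1+t+\cdots$, then
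\begin{equation}\label{eq:magnus}
g^2=1+s^2+\cdots,\qquad g^{-1}g'^{-1}gg'=1+[s,t]+\cdots,
\end{equation}
where the dots stand for terms of degree greater than $i$, $j$, $2i$ and $i+j$ respectively.

For a graph $\Gamma$ and a set $V$ of variables, $\cA(\Gamma)$ is the algebra on the edges of $\Gamma$, and $\cA(V\cup\Gamma)$ is the algebra on $V$ and these edges. Graph homomorphisms induce algebra homomorphisms. For a square $C$ with sides $\{a,a'\}$ and $\{b,b'\}$, put
\[
\hat C=(ab+ab'+a'b+a'b')^2.
\]
A graph homomorphism $h$ sends $\hat C$ to $\widehat{hC}$ if it is injective on $C$, and to $0$ otherwise. A pair of opposite edges determines a square, so the products $\hat C_1\cdots\hat C_r$ are linearly independent. Their span $Q(\Gamma)$ may thus be regarded as the degree $r$ component of the free algebra on the squares of $\Gamma$.

A \emph{relator} is a pair $(\Pi,\rho)$, where $\Pi$ is a connected graph with at least one edge and $\rho\in Q(\Pi)$ is a sum of commutators $[\hat C_1,\dots,\hat C_r]$. For a set $\cR$ of relators, let $\cR(\Gamma)$ be the span of all $h\rho$, where $(\Pi,\rho)\in\cR$ and $h\colon\Pi\to\Gamma$ is a homomorphism. We call $\cR$ \emph{finitely based} if some finite $\cR'\subseteq\cR$ has $\cR'(\Gamma)=\cR(\Gamma)$ for every $\Gamma$.

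\subsection{Rees matrix semigroups}
Let $H$ be a nonempty graph without isolated vertices, and let $P$ label its edges by elements of a finite group $G$. The \emph{Rees matrix semigroup} $M^0(G,H,P)$ consists of a zero and the triples $(b,g,a)$, where $b$ is a right vertex, $g\in G$ and $a$ is a left vertex. The product is
\[
(b,g,a)(b',g',a')=(b,\,gP(ab')g',\,a')
\]
if $ab'$ is an edge, and is $0$ otherwise. Thus $P$ is the usual sandwich matrix, with zeros at the non-edges. By the Rees theorem~\cite[Theorem~3.2.3]{H}, these are exactly the finite completely $0$-simple semigroups.

For a word $\bw=x_1\cdots x_l$, let $\Gamma(\bw)$ be the graph formed by the edges $x_i^+x_{i+1}^-$, where $x^+$ and $x^-$ are a left and a right copy of the variable $x$. Such graphs are standard in the study of these semigroups; compare~\cite{M88}. Put
\[
\mu(\bw)=\prod_{i=1}^{l-1}(1+x_i)(1+x_i^+x_{i+1}^-)\in\cA(V\cup\Gamma(\bw)),
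\]
where $V$ is the set of variables of $\bw$. Two words are \emph{similar} if they have the same first variable, last variable and factors of length two. An assignment $x\mapsto(h(x^-),g_x,h(x^+))$ gives $\bw$ a nonzero value if and only if $h\colon\Gamma(\bw)\to H$ is a homomorphism, and the value is then
\begin{equation}\label{eq:value}
\Bigl(h(x_1^-),\ \Bigl(\prod_{i=1}^{l-1}g_{x_i}P\bigl(h(x_i^+x_{i+1}^-)\bigr)\Bigr)g_{x_l},\ h(x_l^+)\Bigr).
\end{equation}

For a finite set $Z$ and a subspace $I$ of the degree $m$ component of $\cA(Z)$, let $G_I$ be the image of $U(Z)$ in $\cA(Z)/I$.

\begin{lem}\label{lem:sound}
Let $\lambda\colon\cA(H)\to\cA(Z)/I$ be a homomorphism that sends edges to elements without constant term and vanishes on $\cR(H)$. Put $P(e)=1+\lambda(e)$. Then $M^0(G_I,H,P)$ satisfies $\bu\approx\bv$ whenever $\bu,\bv$ are similar and $\mu(\bu)-\mu(\bv)\in\cR(\Gamma(\bu))$.
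\end{lem}
\begin{proof}
Similar words vanish under the same assignments. For any other assignment, the homomorphism given by $x\mapsto g_x-1$ and $e\mapsto\lambda(he)$ vanishes on $\cR(\Gamma(\bu))$, because $h\cR(\Gamma(\bu))\subseteq\cR(H)$. So the two values in~\eqref{eq:value} agree.
\end{proof}

\section{Undecidability over a fixed finite $2$-group}

We use a nonrecursive set $\Omega$ of integers $n\geq2$, and proceed in three steps.
\begin{itemize}
\item[(A)] We present systems $\cE_n$ of linear equations for functions on coloured graphs. The system $\cE_n$ is equivalent to a finite subsystem exactly when $n\notin\Omega$, and its solutions always come from graphs of computably bounded size.
\item[(B)] We convert $\cE_n$ into a set of relators $\cR_n$ with the corresponding properties.
\item[(C)] We construct a finite Rees matrix semigroup $S_n$ whose identities are described by $\cR_n$, and show that $S_n$ is finitely based exactly when $\cR_n$ is.
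\end{itemize}
The technique of fixing an infinite system first and then proving that it defines a finitely generated variety is used for monoids in~\cite{J15}.

\subsection{Step A}
We begin with Conway's encoding of register machines~\cite{C}. There is a function $\varphi\colon\Z\to\Z$ of the form
\[
\varphi(pk+i)=\alpha_ik+\beta_i\qquad(k\in\Z,\ 0\leq i<p),
\]
with integer constants $p,\alpha_i,\beta_i$, such that $\varphi(1)=1$ and
\[
\Omega=\{n\geq2\mid\varphi^t(n)=1\text{ for some }t\}
\]
is not recursive. Indeed, take a register machine with nonrecursive halting set~\cite{Min} that empties its registers before halting. Give distinct primes to the registers and the nonhalting states, and let $p$ be their product. Code a configuration by its state prime times the register primes raised to the register contents, so that the halting configuration has code $1$. One step multiplies a code $n$ by a rational number that depends only on $n\bmod p$ and has denominator dividing $\gcd(n,p)$. This defines $\varphi$ on the residue classes divisible by exactly one state prime; let $\varphi$ fix all other integers.

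Take vertices $o$ and $u_i,v_i,w_i$ for $0\leq i<p$, with arcs weighted in $\Z^2$ as follows:
\[
o\xrightarrow{(-i,0)}u_i\xrightarrow{(0,0)}v_i\xrightarrow{(0,0)}w_i\xrightarrow{(\beta_i,0)}o,\qquad
u_i\xrightarrow{(-p,1)}u_i,\qquad w_i\xrightarrow{(\alpha_i,-1)}w_i.
\]
Subdivide each arc into an even number of steps, at least four, dividing its weight into vectors from $\{-1,0,1\}^2$. This gives a graph $M$. Its edges may be traversed in either direction, and reversal negates the weight $\wt=(\wt_1,\wt_2)$. Put $T_1=\{v_0,\dots,v_{p-1}\}$ and $T_2=\{o\}$, and let $d$ be the number of vertices of $M$.

An \emph{$M$-graph} is a graph with a homomorphism to $M$, which we regard as a colouring. Its walks inherit weights from $M$, and homomorphisms of $M$-graphs preserve colours. The infinite $M$-graph $\cC$ has as vertices the triples $(c,\xi_1,\xi_2)\in M\times\Z^2$ such that $\xi_i=0$ whenever $c\in T_i$. Vertices $(c,\xi)$ and $(c',\xi')$ are adjacent if $c,c'$ are adjacent and $\xi'=\xi+\wt(c,c')$. Writing $\bar n=(o,n,0)$, we have for $n\geq2$ that
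\begin{equation}\label{eq:halt}
\text{$\bar n$ is connected to $\bar1$ in $\cC$ if and only if $n\in\Omega$.}
\end{equation}
Indeed, following the arcs connects $\bar n$ to $\overline{\varphi(n)}$. Conversely, give a vertex the value $\xi_1$ if it has colour $o$, the value $\xi_1+p\xi_2+i$ if it has colour $u_i$ or $v_i$, and the value $\xi_1+\alpha_i\xi_2+\beta_i$ if it has colour $w_i$. Traversing an arc preserves the value, except that $v_i\to w_i$ applies $\varphi$ to it. So the property that some iterate of the value is $1$ is constant on components.

For $n=pk+i\geq1$, let $\pi_n$ be the walk in $M$ that goes from $o$ to $u_i$, then $k$ times round the cycle at $u_i$, and then to $v_i$. An \emph{$n$-vertex} of an $M$-graph is the first vertex of a walk with colour sequence $\pi_n$. As $\pi_n$ has weight $(-n,k)$ and ends in $T_1$, the unique $n$-vertex of $\cC$ is $\bar n$.

Next we express the existence of a homomorphism to $\cC$ by linear equations. A \emph{cell} of an $M$-graph $X$ is a quadruple $\tau=(x,x',y,y')$ with $x$ adjacent to $x'$ and $y$ adjacent to $y'$. Fix $\omega\in\F_4\setminus\F_2$. For a function $\psi=(\gamma,F_1,F_2)\colon X^2\to\F_4^3$, the \emph{cell equations} at $\tau$ are the following, for $i=1,2$:
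\begin{itemize}
\item[(a)] $\gamma(x',y)=\gamma(x,y)$ and $\gamma(x,y')=\gamma(x,y)$;
\item[(b)] $F_i(x,y)=\gamma(x,y)$ if $x$ or $y$ has colour in $T_i$;
\item[(c)] $F_i(x',y)=F_i(x,y)$ if $\wt_i(x,x')=0$, and $F_i(x,y')=F_i(x,y)$ if $\wt_i(y,y')=0$;
\item[(d)] $F_i(x',y')+F_i(x',y)+F_i(x,y')+\omega F_i(x,y)=0$ if $\wt_i(x,x')=\wt_i(y,y')=1$.
\end{itemize}

\begin{lem}\label{lem:cell}
Let $X$ be a connected $M$-graph in which colours from both $T_1$ and $T_2$ occur. Some nonzero $\psi$ satisfies the equations at every cell if and only if there is a homomorphism $X\to\cC$.
\end{lem}
\begin{proof}
Define $D\colon\Z^2\to\F_4$ by $D(k,0)=D(0,l)=1$ and
\[
D(k+1,l+1)+D(k+1,l)+D(k,l+1)+\omega D(k,l)=0.
\]
Any three of these terms determine the fourth, so each quadrant can be filled in uniquely from the axes. The series $D_k(t)=\sum_{l\geq0}D(k,l)t^l$ satisfy $(1+t)D_{k+1}=(1+\omega t)D_k$. Hence $(1+t)^kD_k=(1+\omega t)^kD_0$ for $k>0$. The polynomials $(1+t)^k$ and $(1+\omega t)^k$ are distinct and have degree $k$, so
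\begin{equation}\label{eq:D}
\text{for each $k>0$ there is $l\in\{0,\dots,k\}$ with $D(k,l)\neq1$.}
\end{equation}

If $X\to\cC$ has integer coordinates $\xi_1,\xi_2$, then $\gamma=1$ and $F_i(x,y)=D(\xi_i(x),\xi_i(y))$ give a nonzero solution.

Conversely, let $\psi$ be a nonzero solution. By (a), $\gamma$ is constant. Suppose that $x$ and $y$ are reached from vertices with colours in $T_i$ by walks whose weights have $i$th coordinates $k$ and $l$. Then
\[
F_i(x,y)=\gamma D(k,l),
\]
by induction on the total length of the walks. If either walk is trivial, use (b). If the last step of either has $\wt_i=0$, use (c). Otherwise orient both last edges so that $\wt_i=1$ and use (d), three of whose terms are known by induction.

It follows that $\gamma\neq0$. Suppose that a walk between two vertices with colours in $T_i$ has $\wt_i=k\neq0$. Reversing it if necessary, we may assume that $k>0$. Let $x$ be its last vertex. Each $l\in\{0,\dots,k\}$ is the value of $\wt_i$ on an initial segment, ending at $y$ say, and (b) gives $\gamma D(k,l)=F_i(x,y)=\gamma$. This contradicts~\eqref{eq:D}. We may therefore define $\xi_i(x)$ as the value of $\wt_i$ on any walk to $x$ from a vertex with colour in $T_i$. This gives a homomorphism to $\cC$.
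\end{proof}

There are ten cell equations. Let $\Lambda_\tau\psi\in\F_4^{10}$ list the differences of their two sides, with $0$ for those that do not apply. This depends only on the colours in $\tau$ and, linearly, on the values of $\psi$ on $\{x,x'\}\times\{y,y'\}$. We use the same formula for any quadruple whose colours form a cell of $M$, and put $\Lambda_\tau\psi=0$ for all other quadruples.

Let $J=66$. An \emph{equation} is a pair $(\Pi,\epsilon)$, where $\Pi$ is a nonempty $M$-graph and $\epsilon$ is a set of pairs $(j,\bar x)\in\{1,\dots,J\}\times\Pi^5$. A function $f\colon X^5\to\F_2^J$ \emph{solves} it if $\sum_{(j,\bar x)\in\epsilon}f_j(h\bar x)=0$ for every homomorphism $h\colon\Pi\to X$. The solutions of a system of equations form a vector space, and they pull back along homomorphisms. A system is \emph{finitely based} if some finite subsystem has the same solutions on every $M$-graph.

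Identify $\F_2^{66}$ with $\F_4^3\times(\F_4^{10})^3$ and write $f=(\psi,s_1,s_2,s_3)$. We write the arguments as $(\tau;z)$, with $\tau\in X^4$, and abbreviate
\[
\psi_z(x,y)=\psi(x,x,y,y;z),\qquad s_0(\tau;z)=\Lambda_\tau\psi_z,\qquad s_4(\tau;z)=0.
\]
For $n\geq2$, the system $\cE_n$ says the following.
\begin{itemize}
\item[(E1)] $f(\tau;z)=f(\tau;z')$ whenever $z$ and $z'$ are adjacent.
\item[(E2)] For each cell $\tau=(x,x',y,y')$, we have $s_{j-1}(\tau;z)=s_j(\tau;z)$ in each of these cases: $j=1$ and $z=x$; $j=2$ and $z=y$; $j=3$ and $z$ is an $n$-vertex; $j=4$ and $z$ is a $1$-vertex.
\item[(E3)] $\psi_z(x,y)=0$ whenever the component of $z$ contains $x$, $y$, an $n$-vertex and a $1$-vertex.
\end{itemize}
Conditions (E1) and (E2) are expressed by finitely many equations. Condition (E3) is expressed by equations on all connected $M$-graphs that contain an $n$-vertex and a $1$-vertex. The solutions of $\cE_n$ on a given $X$ can clearly be computed from $n$ and $X$.

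\begin{lem}\label{lem:Efb}
The system $\cE_n$ is finitely based if and only if $n\notin\Omega$.
\end{lem}
\begin{proof}
Let $n\notin\Omega$, and let $f$ satisfy (E1) and (E2). Let $K$ be a component containing an $n$-vertex and a $1$-vertex, and let $z\in K$. For every cell $\tau$ of $K$, conditions (E1) and (E2) give $s_0(\tau;z)=s_1(\tau;z)=\dots=s_4(\tau;z)=0$. So $\psi_z$ satisfies all cell equations on $K$. By~\eqref{eq:halt} there is no homomorphism $K\to\cC$, so $\psi_z$ vanishes on $K^2$ by Lemma~\ref{lem:cell}. Thus (E3) follows from (E1) and (E2).

Now let $n\in\Omega$. Take a shortest walk from $\bar n$ to $\bar1$ in $\cC$, and lengthen it by going back and forth $t$ times along an edge that avoids both ends. Precede it by the reverse of the $\pi_n$-walk from $\bar n$, and follow it by the $\pi_1$-walk from $\bar1$. Let $X$ be the path whose vertices are the positions in the resulting walk. Then $X$ maps to $\cC$ and has exactly one $n$-vertex and one $1$-vertex, at distance greater than $t$. Let $\psi'$ be the nonzero function given by Lemma~\ref{lem:cell}, and put $\psi(x,x',y,y';z)=\psi'(x,y)$ and $s_1=s_2=s_3=0$. This satisfies (E1) and (E2) but not (E3). It does satisfy those equations of (E3) whose graph has at most $t$ vertices, since no such graph maps to $X$. As $t$ is arbitrary, $\cE_n$ is not finitely based.
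\end{proof}

Let $k_0=2d+4$ and $N_0=k_02^{|\pi_n|+|\pi_1|}$, where $|\pi|$ is the number of terms in the colour sequence $\pi$. Call a solution of $\cE_n$ on $X$ \emph{small} if $X$ has a \emph{coarse partition} into at most $k_0$ classes, refined by a \emph{fine partition} into at most $N_0$ classes, both respecting colours, such that the solution depends only on the coarse classes of its arguments and is pulled back from a solution on the quotient by the fine partition.

\begin{lem}\label{lem:small}
Every solution of $\cE_n$ is a sum of small solutions.
\end{lem}
\begin{proof}
Let $K$ be a component of $X$ and let $W$ be a set of at most four vertices. In the coarse partition for $(K,W)$, the members of $W$ form singleton classes, and the other vertices are classified by colour and by membership in $K$. The fine partition also records which suffixes of $\pi_n$ and $\pi_1$ are colour sequences of walks starting at the vertex. Let $Y$ be the quotient by the fine partition.

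The image of $K$ is a component of $Y$ with preimage $K$, and adjacency within $W$ is the same in $Y$ as in $X$. Moreover, a suffix that can be read from the class of $x$ in $Y$ can be read from $x$ in $X$. This follows by induction on its length: the first edge lifts to an edge from some $x_1$ in the class of $x$, the rest of the suffix can be read from the other end of that edge, and $x$ admits the same suffixes as $x_1$. So a vertex is an $n$-vertex or a $1$-vertex exactly when its image is.

Let $f$ be a solution. By (E1) it depends on $z$ only through the component of $z$. Suppose that $\psi_z(x_0,y_0)=c\neq0$ for $z\in K$. By (E3), one of the following statements fails, say the $j$th:
\[
x_0\in K,\qquad y_0\in K,\qquad K\text{ has an $n$-vertex},\qquad K\text{ has a $1$-vertex}.
\]
Let $\psi'$ take the value $c$ at $(x_0,x_0,y_0,y_0;z)$ for $z\in K$, and $0$ elsewhere. With $s_0'(\tau;z)=\Lambda_\tau\psi'_z$, put $s_i'=s_0'$ for $i<j$ and $s_i'=0$ for $i\geq j$. The resulting function $f'$ satisfies (E1) and (E3), and only case $j$ of (E2) needs checking. If $s'_0(\tau;z)\neq0$ at a cell $\tau=(x,x',y,y')$, then $z\in K$, $x_0\in\{x,x'\}$ and $y_0\in\{y,y'\}$. The hypothesis of case $j$ would then make the $j$th statement true. So $f'$ is a solution. The $j$th statement also fails in the quotient $Y$ for $(K,\{x_0,y_0\})$, so the same definition gives a solution on $Y$. Its pullback is $f'$, which depends only on coarse classes. Thus $f'$ is small.

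After subtracting such solutions, we may assume that every $\psi_z$ is zero, so that $s_0=0$. The remaining conditions in (E1) and (E2) compare only values with the same $\tau$ and with $z$ in the same component. Hence the restriction of $f$ to each set $\{\tau\}\times K$, extended by zero, is a solution. Let $W$ consist of the entries of $\tau$. By the properties of $Y$ above, this restriction descends to a solution on $Y$, and it depends only on coarse classes. So it is small, and $f$ is the sum of these restrictions.
\end{proof}

\subsection{Step B}
Relators live on uncoloured graphs. We recover the colours from adjacency to a few distinguished vertices, as is usual in reductions of constraint problems to bipartite graphs; compare Feder and Vardi~\cite{FV}.

Number the vertices of $M$ as $1,\dots,d$. A vertex is \emph{joined} to a square if it is adjacent to both vertices of the square on the opposite side. A \emph{frame} in a graph $\Gamma$ is a sequence of squares $\bC=(C_0,\dots,C_d)$ such that every vertex of $C_i$ is joined to $C_{i+1}$ for $1\leq i<d$. It is \emph{bad} if two of its terms share a vertex, or if an edge connects $C_0$ to some $C_i$ with $i>0$. Otherwise it is \emph{good}.

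A frame determines an $M$-graph $X(\Gamma,\bC)$. Its vertices of colour $i$ are the pairs $(i,v)$, where $v$ is a vertex of $\Gamma$ on the same side as $i$ that is joined to both $C_0$ and $C_i$. Two pairs are adjacent if they are adjacent in both coordinates. If the frame is good, then every such $v$ lies outside it.

Conversely, given a nonempty $M$-graph $X$, form $X^+$ by adding disjoint squares $C_0,\dots,C_d$ with just the edges needed to make them a frame, and joining each vertex of colour $i$ to $C_0$ and $C_i$. Then $X^+$ is connected, this \emph{standard} frame is good, and the $M$-graph it determines is $X$.

For a vertex $x=(i,v)$ of $X(\Gamma,\bC)$, there are two ways to replace a vertex of $C_i$ on the side of $v$ by $v$. Let $\hat x$ be the sum of $\hat C$ over the two resulting squares $C$, counting a degenerate square as $0$.

Put $L=J+6$. For $1\leq j\leq J$, let $\Phi_j(\bC)$ be a left-normed commutator that has $(i+1)L$ entries $\hat C_i$ for each $i=0,\dots,d$, together with $j$ further entries $\hat C_0$ and $J-j$ further entries $\hat C_1$. The order of the entries is fixed once and for all, and begins with $\hat C_0,\hat C_1$. We now choose
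\[
r=L\binom{d+2}{2}+J+5,\qquad m=2r;
\]
these numbers do not depend on $n$. A \emph{row} over $\bC$ is an element
\[
\rho(\bC,j,\bar x)=[\Phi_j(\bC),\hat x_1,\dots,\hat x_5]\in Q(\Gamma),\qquad \bar x\in X(\Gamma,\bC)^5.
\]
Let $\Row(\Gamma)$ be the span of all rows. A homomorphism $h$ sends a row over $\bC$ to zero if it collapses a square of $\bC$. Otherwise it sends the row to the corresponding row over $h\bC$, and $h\bC$ is bad if $\bC$ is.

\begin{lem}\label{lem:indep}
The rows $\rho(\bC,j,\bar x)$ over good frames are linearly independent modulo the span of the rows over bad frames.
\end{lem}
\begin{proof}
We work in the free algebra on squares. Suppose that a monomial occurs in a row over a good frame $\bC$ and in a row over a frame $\bC'$. Each $C_i$ occurs in it more than five times, and so is a term of $\bC'$. Thus $\bC'$ is a permutation of $\bC$. Both $C_i$ and $C'_i$ then occur at least $(i+1)L$ and fewer than $(i+2)L$ times, so $\bC'=\bC$. It therefore suffices to consider a single good frame.

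Over a good frame, each $\hat x$ is the sum of two distinct squares that are not terms of the frame, and either of them determines $x$. Retain only those monomials whose last five squares are not terms of the frame. This takes $\rho(\bC,j,\bar x)$ to $\Phi_j(\bC)\hat x_1\cdots\hat x_5$. Each $\Phi_j(\bC)$ is nonzero, because an element of a free algebra that commutes with a generator is a polynomial in that generator. For different $j$ they have different multidegrees. The stated products are therefore linearly independent.
\end{proof}

For a system $\cE$ of equations, let $\cE^+$ consist of the following relators:
\begin{itemize}
\item all $(\Pi,\rho)$, up to isomorphism, where $\Pi$ is connected, has at most $4d+9$ vertices, and $\rho$ is a row over a bad frame;
\item for each $(\Pi,\epsilon)\in\cE$, the relator $\bigl(\Pi^+,\sum_{(j,\bar x)\in\epsilon}\rho(\bC,j,\bar x)\bigr)$, where $\bC$ is the standard frame.
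\end{itemize}
The frame and the five further vertices of a row induce a connected graph. So the images of the finitely many relators of the first kind span the same space as the rows over bad frames. For the second kind, a homomorphism $\Pi^+\to\Gamma$ taking the standard frame to $\bC$ induces a homomorphism $\Pi\to X(\Gamma,\bC)$, and every homomorphism $\Pi\to X(\Gamma,\bC)$ arises in this way.

For a good frame $\bC$ and any $f\colon X(\Gamma,\bC)^5\to\F_2^J$, Lemma~\ref{lem:indep} gives a linear functional $\langle\bC,f\rangle$ on $\Row(\Gamma)$ that takes $\rho(\bC,j,\bar x)$ to $f_j(\bar x)$ and vanishes on rows over all other frames. By that lemma and the preceding paragraph:
\begin{itemize}
\item[$(*)$] $\langle\bC,f\rangle$ vanishes on $\cE^+(\Gamma)$ if and only if $f$ solves $\cE$, and $\cE^+(\Gamma)$ is the intersection of the kernels of the functionals obtained from solutions.
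\end{itemize}
Put $\cR_n=\cE_n^+$. By $(*)$, the space $\cR_n(\Gamma)$ is computable from $n$ and $\Gamma$.

\begin{lem}\label{lem:Rfb}
The set $\cR_n$ is finitely based if and only if $n\notin\Omega$.
\end{lem}
\begin{proof}
If a finite $\cE\subseteq\cE_n$ has the same solutions as $\cE_n$, then $\cE^+(\Gamma)=\cR_n(\Gamma)$ for all $\Gamma$ by $(*)$. Conversely, every finite subset of $\cR_n$ lies in $\cE^+$ for some finite $\cE\subseteq\cE_n$. If $f$ solves $\cE$ but not $\cE_n$ on $X$, then its functional for the standard frame vanishes on $\cE^+(X^+)$ but not on $\cR_n(X^+)$. Now apply Lemma~\ref{lem:Efb}.
\end{proof}

In the next lemma, the bound $N$ will make our semigroup finite, while the bound $k$ will make its group independent of $n$. Let $z_1,\dots,z_m$ be new generators.

\begin{lem}\label{lem:sep}
There are a constant $k$, and a number $N\geq4$ computable from $n$, with the following property. For every $\rho\in\cA(V\cup\Gamma)\setminus\cR_n(\Gamma)$ there are a quotient $h\colon\Gamma\to H$ with at most $N$ vertices, a homomorphism $\kappa\colon H\to K_{k,k}$ and a map $\sigma\colon V\to\{0,z_1,\dots,z_m\}$, such that the image of $\rho$ under $\sigma$ and $\kappa h$ lies outside $\kappa\cR_n(H)$.
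\end{lem}
\begin{proof}
There are four cases. In the first three we choose a set $W$ of at most $2m$ vertices, form $H$ by identifying all other vertices on each side, and let $\kappa$ be injective. It is then enough to show that the image of $\rho$ under $\sigma$ and $h$ is not in $\Row(H)$. The map $\sigma$ matters only in the first case.

\textbf{Case 1.} \emph{Some monomial of $\rho$ contains a variable or has degree less than $m$.} Let $W$ consist of the ends of its edges. Let $\sigma$ send its variables to distinct $z_i$, and all other variables to $0$. No other monomial has the same image, so the image of $\rho$ is not in $Q(H)$.

\textbf{Case 2.} \emph{The element $\rho$ is homogeneous of degree $m$ in the edges, but is not in $Q(\Gamma)$.} Let $A,B$ be the sides of $\Gamma$. Regard the coefficient of $(a_1b_1)\cdots(a_mb_m)$ in $\rho$ as a function on $A^m\times B^m$, which is zero where some $a_ib_i$ is not an edge. We claim that membership in $Q(\Gamma)$ is equivalent to the following conditions:
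\begin{itemize}
\item[(i)] the function is unchanged by interchanging $a_{2i-1}$ with $a_{2i}$, or $b_{2i-1}$ with $b_{2i}$;
\item[(ii)] its sum over any one argument is zero.
\end{itemize}
The symmetric functions $A^2\to\F_2$ with zero row sums have as a basis the indicator functions of the sets $\{a,a'\}^2$ with $a\neq a'$, and likewise for $B$. Taking tensor products, we see that (i) and (ii) describe the span of the products $\hat C_1\cdots\hat C_r$ in the complete bipartite graph on $A$ and $B$. If such a product occurs in $\rho$, then so does every monomial formed from a pair of opposite edges of each $C_i$. So its squares lie in $\Gamma$, which proves the claim.

A failure of (i) or (ii) involves at most $2m$ fixed vertices. If $W$ consists of these, then the same condition fails for $h\rho$, so $h\rho\notin Q(H)$.

\textbf{Case 3.} \emph{We have $\rho\in Q(\Gamma)\setminus\Row(\Gamma)$.} Decompose $Q(\Gamma)$ as a direct sum according to the set of vertices involved in a product of squares. Each row lies in one summand, that of its frame together with its five further vertices, and is a row of the subgraph induced on that set. Choose $W$ such that the component $\rho_W$ is not in $\Row(\Gamma)$. The $W$-component of $h\rho$ is again $\rho_W$, and $W$ induces the same subgraph in $H$ as in $\Gamma$. Hence $h\rho\notin\Row(H)$.

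\textbf{Case 4.} \emph{We have $\rho\in\Row(\Gamma)$.} By $(*)$ and Lemma~\ref{lem:small}, there are a good frame $\bC$ and a small solution $f$ on $X=X(\Gamma,\bC)$ with $\langle\bC,f\rangle(\rho)\neq0$. Form $H$ by identifying vertices $v,v'$ outside the frame when they are on the same side, have the same neighbours in the frame, and $(i,v),(i,v')$ lie in the same fine class whenever they are vertices of $X$. Form $H'$ in the same way from the coarse classes, and let $\kappa\colon H\to H'$ be the quotient map. Then $H'$ has at most $4d+4+2^{4d+5}(k_0+1)^d$ vertices, and the same bound holds for $H$ with $N_0$ in place of $k_0$.

The frame $\bC$ remains good in $H$ and $H'$, and no other frame maps onto it. The $M$-graphs $X(H,\bC)$ and $X(H',\bC)$ are the quotients of $X$ by refinements of its fine and coarse partitions respectively. So $f$ descends to a solution $f_H$ on the first, and to a function $f'$ on the second. Moreover
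\[
\langle\bC,f'\rangle\circ\kappa=\langle\bC,f_H\rangle,\qquad \langle\bC,f_H\rangle\circ h=\langle\bC,f\rangle.
\]
Thus $\langle\bC,f'\rangle$ vanishes on $\kappa\cR_n(H)$ but not on $\kappa h\rho$. Finally, embed $H'$ in $K_{k,k}$.

It remains only to choose $k$ and $N$ to exceed the bounds in all four cases.
\end{proof}

\subsection{Step C}
Let $Z$ consist of $z_1,\dots,z_m$ and the edges of $K_{k,k}$, and put
\[
G=\prod_I G_I,
\]
where $I$ ranges over the subspaces of $Q(K_{k,k})$. This is a finite $2$-group that does not depend on $n$.

Consider, up to isomorphism, all pairs $(H,\kappa)$ in which $H$ is a nonempty graph with at most $N$ vertices, none isolated, and $\kappa\colon H\to K_{k,k}$ is a homomorphism. Let $H_n$ be the disjoint union of one copy of $H$ for each pair; we call these copies \emph{blocks}. For an edge $e$ of the block $(H,\kappa)$, let $P_n(e)\in G$ be $1+\kappa(e)$ in the coordinate $I=\kappa\cR_n(H)$ and $1$ in all other coordinates. The semigroup
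\[
S_n=M^0(G,H_n,P_n)
\]
is finite, completely $0$-simple and computable from $n$.

\begin{lem}\label{lem:ids}
The semigroup $S_n$ satisfies $\bu\approx\bv$ if and only if $\bu,\bv$ are similar and $\mu(\bu)-\mu(\bv)\in\cR_n(\Gamma(\bu))$.
\end{lem}
\begin{proof}
The graphs of relators are connected, so $\cR_n(H_n)$ is the sum of the spaces $\cR_n(H)$ over the blocks. Hence Lemma~\ref{lem:sound} applies in each coordinate of $G$, and the condition is sufficient.

Conversely, let $S_n$ satisfy $\bu\approx\bv$. Some block is the path with edges $ab'$, $a'b'$ and $a'b$. Suppose that $xy$ is a factor of just one of the words. Send $x^+$ to $a$, $y^-$ to $b$, and all other left and right copies of variables to $a'$ and $b'$. Then exactly one of the words vanishes, a contradiction. Sending only $y^-$ to $b$, or only $x^+$ to $a$, shows in the same way that the first and last variables agree. So the words are similar.

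If $\rho=\mu(\bu)-\mu(\bv)$ is not in $\cR_n(\Gamma(\bu))$, take $h,H,\kappa,\sigma$ from Lemma~\ref{lem:sep}. As a quotient of $\Gamma(\bu)$, the graph $H$ is nonempty and has no isolated vertices. Evaluate the words in the block $(H,\kappa)$, using $h$ and $g_x=1+\sigma(x)$; copies of variables absent from $\Gamma(\bu)$ may be placed arbitrarily. By~\eqref{eq:value} the values differ in the coordinate $\kappa\cR_n(H)$, again a contradiction.
\end{proof}

We now turn each relator $(\Pi,\rho)$ into an identity. Write $\rho$ as a sum of commutators $[\hat C_1,\dots,\hat C_r]$. Replace each $\hat C$ by the square of the product of its four edges, commutators by group commutators, sums by products, and inverses by $(q-1)$th powers. This gives a word $\bt$ in the edges of $\Pi$. For any homomorphism $h\colon\Pi\to\Gamma$ and any elements $g_v\in U(V\cup\Gamma)$ indexed by the vertices of $\Pi$,
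\begin{equation}\label{eq:t}
\text{the substitution $ab\mapsto g_a(1+h(ab))g_b$ gives $\bt$ the value $1+h\rho$.}
\end{equation}
Indeed, each vertex of a square lies on two of its edges, so the $g_v$ contribute nothing in degree one to the product over the square. Now \eqref{eq:t} follows from~\eqref{eq:magnus}, since all terms of degree greater than $2r$ vanish.

Let $\be$ be the product of the $q$th powers of all edges of $\Pi$. Treat the vertices of $\Pi$ as variables, and let $x$ be a further variable. The identity $\iota(\Pi,\rho)$ is obtained from $\be\bt\approx\be$ by replacing each edge $ab$ with the word $xab$, and then appending $x$ to both sides. Its sides are similar, and $\Pi$ embeds in their graph by $a\mapsto a^+$, $b\mapsto b^-$. By~\eqref{eq:t} their images under $\mu$ are $1+\rho$ and $1$. So $S_n$ satisfies $\iota(\Pi,\rho)$ for every $(\Pi,\rho)\in\cR_n$.

\begin{lem}\label{lem:nfb}
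If $n\in\Omega$, then every finite set of identities of $S_n$ holds in some finite completely $0$-simple semigroup outside the variety of $S_n$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:ids}, there is a finite $\cR'\subseteq\cR_n$ such that $\mu(\bu)-\mu(\bv)\in\cR'(\Gamma(\bu))$ for each of the given identities $\bu\approx\bv$. By Lemma~\ref{lem:Rfb}, some $(\Pi,\rho)\in\cR_n$ has $\rho\notin\cR'(\Pi)$. Take the group $G_I$ for $I=\cR'(\Pi)\subseteq\cA(\Pi)$, and let $T=M^0(G_I,\Pi,P)$ with $P(e)=1+e$. By Lemma~\ref{lem:sound}, $T$ satisfies the given identities.

Fix an edge $a_0b_0$ of $\Pi$, and assign $x\mapsto(b_0,1,a_0)$, $a\mapsto(b_0,1,a)$ and $b\mapsto(b,1,a_0)$ for all left vertices $a$ and right vertices $b$. By~\eqref{eq:t}, the sides of $\iota(\Pi,\rho)$ take the distinct values $(b_0,1+\rho,a_0)$ and $(b_0,1,a_0)$.
\end{proof}

\begin{thm}\label{thm:main}
The semigroup $S_n$ is finitely based if and only if $n\notin\Omega$. Consequently, no algorithm decides whether a finite completely $0$-simple semigroup over the fixed finite $2$-group $G$ is finitely based.
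\end{thm}
\begin{proof}
By Lemma~\ref{lem:nfb}, it remains to find a finite basis when $n\notin\Omega$. We first describe the basis and reduce to words whose factors of length two form a strongly connected digraph. The two sides of an identity will then differ by a closed walk, which we remove using the relators.

Let $U$ be the group $U(Z')$ for a countably infinite set $Z'$. Every nilpotent group has a finite basis of laws (Lyndon~\cite{Lyn}). As $U$ has exponent dividing $q$, we may take a basis consisting of $y^q=1$ and finitely many laws $\bw=1$ with $\bw$ a nonempty positive word. Consider the finite list
\begin{equation}\label{eq:laws}
y^{q+1}\approx y,\qquad y^qz\approx zy^q,\qquad \bw\approx\bw^q\ \text{ for each such $\bw$.}
\end{equation}
A \emph{loop form} of one of these identities is obtained by taking a new variable $x$, replacing each variable $y$ throughout by either $xy$ or $x$, and appending $x$ to both sides. The sides of a loop form are similar, and have the same image under $\mu$ because $U$ satisfies~\eqref{eq:laws}. So the loop forms hold in $S_n$.

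By Lemma~\ref{lem:Rfb}, some finite $\cR'\subseteq\cR_n$ has $\cR'(\Gamma)=\cR_n(\Gamma)$ for all $\Gamma$. Let $\Sigma$ consist of the loop forms and the identities $\iota(\Pi,\rho)$ for $(\Pi,\rho)\in\cR'$. This is a finite set of identities of $S_n$. Write $\equiv$ for equality derivable from $\Sigma$, and let $S_n$ satisfy $\bu\approx\bv$. We show that $\bu\equiv\bv$.

Let $\Delta$ be the digraph on the variables of $\bu$ with an arc from $x$ to $y$ for each factor $xy$. By similarity, $\bu$ and $\bv$ are walks in $\Delta$ with the same ends, and each traverses every arc.

\textbf{Reduction.} \emph{We may assume that $\Delta$ is strongly connected and has an arc.} Both walks pass through the strong components in the same order, and use the same single arc between consecutive components. So $\bu=\bu_1\cdots\bu_l$ and $\bv=\bv_1\cdots\bv_l$, where $\bu_i,\bv_i$ are similar words in the variables of the $i$th component. Under any assignment in $S_n$, the values of $\bu_i$ and $\bv_i$ are both zero or have the same outer coordinates. Hence some idempotent is a left identity for both, and some idempotent is a right identity for both. Assigning these idempotents to the variables of the earlier and later components shows that $S_n$ satisfies $\bu_i\approx\bv_i$. It suffices to derive these identities, and those for components without arcs are trivial.

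From now on, products and powers refer to concatenation of walks in $\Delta$, with the common endpoint written once. The relation $\equiv$ is compatible with this product, and $\mu$ is multiplicative. A \emph{loop} is a closed walk. The loop forms say that~\eqref{eq:laws} holds modulo $\equiv$ for loops of positive length at any one vertex. The next two claims follow the method of Simon's lemma on graph congruences and its extension to groups (see~\cite{TW}); related bases for completely $0$-simple semigroups appear in~\cite{HKMST}.

\begin{claim}\label{claim1}
Let $\bp$ traverse every arc. If $\ell$ is a loop at its last vertex, then $\bp\ell^q\equiv\bp$. Dually, if $\ell$ is a loop at its first vertex, then $\ell^q\bp\equiv\bp$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim1}]
Let $e$ be an arc leaving the last vertex of $\bp$, and write $\bp=\bp_1e\bp_2$. Then $e\bp_2$ is a loop, so $\bp\equiv\bp(e\bp_2)^q$, which has the form $\bp e\bs'$. By induction on length, for every walk $\bs$ from the last vertex of $\bp$ there is a walk $\bs'$ with $\bp\equiv\bp\bs\bs'$. For $\bs=\ell$ the walk $\bs'$ is a loop, and
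\[
\bp\equiv\bp\ell\bs'\equiv\bp\ell\ell^q\bs'\equiv\bp\ell\bs'\ell^q\equiv\bp\ell^q.
\]
The second statement is symmetric.
\end{proof}

Let $y$ be the last vertex of $\bu$. For each vertex $z$, let $O_z$ be the set of $\equiv$-classes of the walks $\bu\bs$, where $\bs$ goes from $y$ to $z$. A walk from $z$ to $z'$ acts by right multiplication as a map $O_z\to O_{z'}$. By Claim~\ref{claim1}, the $q$th power of every loop acts trivially. By strong connectivity, every walk therefore acts as a bijection whose inverse is the action of a walk. The loops at $y$ induce a group $G'$ of permutations of $O_y$. It has exponent dividing $q$ and satisfies~\eqref{eq:laws}, so it satisfies all laws of $U$.

\begin{claim}\label{claim2}
The action of a loop $\ell$ at $y$ depends only on $\mu(\ell)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim2}]
It suffices to show that $\ell$ acts trivially when $\mu(\ell)=1$. Let its successive arcs be $e_1,\dots,e_l$, which we identify with edges of $\Gamma(\bu)$. Setting the variables to zero in $\mu(\ell)$ gives $(1+e_1)\cdots(1+e_l)=1$. As we may substitute arbitrary elements without constant term for the edges, $e_1\cdots e_l=1$ is a law of $U$, and hence of $G'$.

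Choose a walk $\bs_z$ from $y$ to each vertex $z$, with $\bs_y$ trivial. To an arc $e$ from $z$ to $z'$, assign the element of $G'$ given by the action of $\bs_ze$ followed by the inverse of the action of $\bs_{z'}$. The resulting value of $e_1\cdots e_l$ is the action of $\ell$, which is therefore trivial.
\end{proof}

\begin{claim}\label{claim3}
For each $\rho\in\cR_n(\Gamma(\bu))$, some loop $\ell$ at $y$ with $\mu(\ell)=1+\rho$ acts trivially.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim3}]
Multiplying loops adds the corresponding elements $\rho$. So we may assume that $\rho=h\rho'$, where $(\Pi,\rho')\in\cR'$ and $h\colon\Pi\to\Gamma(\bu)$. We make the following substitution in $\iota(\Pi,\rho')$. Send $x$ to $y$. For a left vertex $a$ with $h(a)=z^+$, choose a walk of positive length from $y$ to $z$, and send $a$ to this word with its first letter deleted. For a right vertex $b$ with $h(b)=z^-$, choose a walk of positive length from $z$ to $y$, and send $b$ to this word with its last letter deleted.

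For each edge $ab$ of $\Pi$, the word $xabx$ becomes a loop at $y$. Its image under $\mu$ has the form $g_a(1+h(ab))g_b$, where $g_a$ depends only on $a$ and $g_b$ only on $b$. The identity becomes $\ell'\ell\equiv\ell'$, where $\ell'$ and $\ell$ are the loops obtained from $\be$ and $\bt$. So $\ell$ acts trivially, and $\mu(\ell)=1+\rho$ by~\eqref{eq:t}.
\end{proof}

Finally, let $\bs$ be a walk from $y$ to the first vertex of $\bu$, and let $\ell=(\bs\bu)^{q-1}\bs\bv$. By Claim~\ref{claim1},
\[
\bv\equiv(\bu\bs)^q\bv=\bu\ell.
\]
By Lemma~\ref{lem:ids}, the element $\rho=\mu(\bv)-\mu(\bu)$ lies in $\cR_n(\Gamma(\bu))$. It is homogeneous of degree $m$, so $\mu(\ell)=\mu(\bu)^{-1}\mu(\bv)=1+\rho$. By Claims~\ref{claim2} and~\ref{claim3}, $\ell$ acts trivially, and hence $\bv\equiv\bu\ell\equiv\bu$. Thus $\Sigma$ is a basis for $S_n$.

Since $S_n$ is computable from $n$ and $\Omega$ is not recursive, the theorem follows.
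\end{proof}

\begin{thebibliography}{99}
\bibitem{LN} S. Bershadsky, S. Kublanovsky and G. Mashevitzky (eds.), The Lyapin's notebook: a collection of unsolved problems in Semigroup Theory, arXiv:2604.04763.
\bibitem{C} J. H. Conway, Unpredictable iterations, in: Proceedings of the 1972 Number Theory Conference, University of Colorado, Boulder, 1972, 49--52.
\bibitem{FV} T. Feder and M. Y. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory, SIAM J. Comput. 28 (1998), 57--104.
\bibitem{HKMST} T. E. Hall, S. I. Kublanovskii, S. Margolis, M. V. Sapir and P. G. Trotter, Algorithmic problems for finite groups and finite $0$-simple semigroups, J. Pure Appl. Algebra 119 (1997), 75--96.
\bibitem{H} J. M. Howie, Fundamentals of Semigroup Theory, Oxford University Press, 1995.
\bibitem{J15} M. Jackson, Infinite irredundant equational axiomatisability for a finite monoid, arXiv preprint, 2015.
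\bibitem{J26} M. Jackson, The finite basis problem for semirings is hard, arXiv:2612.42498.
\bibitem{K} J. Ka\v{d}ourek, On finite completely simple semigroups having no finite basis of identities, Semigroup Forum (2018), doi:10.1007/s00233-017-9907-0.
\bibitem{L} E. W. H. Lee, Combinatorial Rees--Sushkevich varieties are finitely based, Internat. J. Algebra Comput. 18 (2008), 957--978.
\bibitem{Lyn} R. C. Lyndon, Two notes on nilpotent groups, Proc. Amer. Math. Soc. 3 (1952), 579--583.
\bibitem{M83} G. I. Mashevitzky, An example of a finite semigroup without an irreducible basis of identities in the class of completely $0$-simple semigroups, Russian Math. Surveys 38 (1983), no.~2, 192--193.
\bibitem{M88} G. I. Mashevitzky, Completely simple and completely $0$-simple semigroup identities, Semigroup Forum 37 (1988), 253--264.
\bibitem{McK} R. McKenzie, Tarski's finite basis problem is undecidable, Internat. J. Algebra Comput. 6 (1996), 49--104.
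\bibitem{Min} M. L. Minsky, Computation: Finite and Infinite Machines, Prentice-Hall, 1967.
\bibitem{OP} S. Oates and M. B. Powell, Identical relations in finite groups, J. Algebra 1 (1964), 11--39.
\bibitem{TW} D. Th\'erien and A. Weiss, Graph congruences and wreath products, J. Pure Appl. Algebra 36 (1985), 205--215.
\bibitem{V01} M. V. Volkov, The finite basis problem for finite semigroups, Sci. Math. Jpn. 53 (2001), 171--199.
\bibitem{V19} M. V. Volkov, Identities in Brandt semigroups, revisited, arXiv:1906.08175.
\end{thebibliography}

\end{document}
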